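\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
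\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator*{\avg}{avg}

\title{Phase transitions in the generalised Tur\'an problem for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For fixed graphs $T$ and $H$, we study the largest number of copies of $T$ in an $H$-free subgraph of $G(n,p)$. With no balancedness assumption on $T$, we locate its first phase transition and determine it asymptotically above the Kohayakawa--Kreuter density of $(T,H)$. We also show that there can be arbitrarily many phase transitions, which answers a question of Samotij and Shikhelman.
\end{abstract}

\maketitle

\section{Introduction}

For graphs $G$, $T$, and $H$, let $\ex(G,T,H)$ be the largest number of labelled copies of $T$ in an $H$-free subgraph of $G$. Throughout, $T$ and $H$ are fixed nonempty graphs without isolated vertices and $H$ is not a matching. (A graph is \emph{nonempty} if it has an edge.) Our subject is the typical value of
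\[
  \xi(n,p) := \frac{\ex\big(G(n,p),T,H\big)}{\Psi(T)}, \qquad\text{where}\qquad \Psi(J) := n^{v_J}p^{e_J}.
\]
We always assume that
\[
  \Phi := \min\{\Psi(I) : I\subseteq T \text{ nonempty}\} \to \infty.
\]
Then with high probability (w.h.p.) $G(n,p)$ has $(1+o(1))\Psi(T)$ copies of $T$, so $\xi(n,p)$ is the proportion of them that an $H$-free subgraph can retain. The corresponding deterministic quantity,
\[
  \pi(T,H) := \lim_{n\to\infty} \ex(K_n,T,H)/n^{v_T},
\]
belongs to the theory of generalised Tur\'an numbers developed by Alon and Shikhelman~\cite{AS}.

The classical case is $T=K_2$, where $\pi(K_2,H) = 1-1/(\chi(H)-1)$. Set $m_2(K_2):=1/2$ and, for a graph $F$ with at least three vertices, define the \emph{$2$-density}
\[
  m_2(F) := \max\left\{\frac{e_J-1}{v_J-2} : J\subseteq F \text{ with } v_J\ge 3\right\}.
\]
We call $F$ \emph{$2$-balanced} if $F=K_2$ or the maximum is attained at $J=F$. The following theorem is due to Schacht~\cite{Sch} and, for strictly $2$-balanced $H$, independently to Conlon and Gowers~\cite{CG}. It can also be derived from the container theorems~\cite{BMS,ST}.

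\begin{thm}[\cite{CG,Sch}]\label{thm:cgs}
  Let $T=K_2$. Then w.h.p.
  \begin{equation}\label{eq:two-phases}
    \xi(n,p) =
    \begin{cases}
      1+o(1) & \text{if } p\ll n^{-1/m_2(H)},\\
      \pi(T,H)+o(1) & \text{if } p\gg n^{-1/m_2(H)}.
    \end{cases}
  \end{equation}
\end{thm}

Larger graphs $T$ were first considered by Alon, Kostochka, and Shikhelman~\cite{AKS}, who treated cliques and found that the answer depends on which of $m_2(T)$ and $m_2(H)$ is larger. The most general result is due to Samotij and Shikhelman~\cite{SS}. It involves the parameter
\[
  m_2(T,H) := \max\left\{\frac{e_I}{v_I-2+1/m_2(H)} : I\subseteq T\text{ nonempty}\right\},
\]
which Kohayakawa and Kreuter~\cite{KK} introduced in the study of asymmetric Ramsey properties. Note that $m_2(T,H)=m_2(H)$ whenever $m_2(T)\le m_2(H)$.

\begin{thm}[\cite{SS}]\label{thm:ss}
  Suppose that $T$ is $2$-balanced. If $m_2(T)<m_2(H)$, then~\eqref{eq:two-phases} holds w.h.p. Otherwise, finitely many powers of $n$ divide the range of $p$ into phases, in each of which $\xi(n,p)$ converges in probability to the solution of a deterministic Tur\'an-type problem. For $p\gg n^{-1/m_2(T,H)}$, the limit is $\pi(T,H)$.
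\end{thm}

Two problems were left open in~\cite{SS}. The first is to treat graphs $T$ that are not $2$-balanced. The second is to decide whether, in Theorem~\ref{thm:ss}, the limit ever changes more than once. As far as we know, there has been no progress on either.

To state our results, we need a variant of the coverings used in~\cite{SS}. Unlike there, we allow the copies of $T$ in a covering to share edges. A \emph{covering} is a set $F$ of at most $e_H$ injections $\varphi\colon V(T)\to\Nat$, its \emph{members}, such that the graph $U(F):=\bigcup_{\varphi\in F}\varphi(T)$ contains a copy of $H$. Up to relabelling the vertices, there are finitely many coverings. Define
\[
  m_T(F) := \max\left\{\frac{e_J-e_T}{v_J-v_T} : \varphi\in F \text{ and } \varphi(T)\subsetneq J\subseteq U(F)\right\}
  \quad\text{and}\quad
  m^*(T,H) := \min_F m_T(F).
\]
Here a fraction with denominator zero equals $\infty$, an empty maximum equals $0$, and we read $n^{-1/\infty}$ as $1$ and $n^{-1/0}$ as $0$. Our first result describes the first and the last phase for every pair of graphs. In particular, it solves the first problem completely when $m_2(T)<m_2(H)$.

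\begin{thm}\label{thm:main}
  For all $T$ and $H$, the following statements hold w.h.p.
  \begin{enumerate}[label=(\alph*)]
  \item\label{item:last}
    If $p\gg n^{-1/m_2(T,H)}$, then $\xi(n,p)=\pi(T,H)+o(1)$.
  \item\label{item:first}
    If $p\ll n^{-1/m^*(T,H)}$, then $\xi(n,p)=1+o(1)$. If $p\gg n^{-1/m^*(T,H)}$, then $\xi(n,p)\le 1-1/e_H+o(1)$.
  \item\label{item:sparse}
    If $m_2(T)<m_2(H)$, then~\eqref{eq:two-phases} holds.
  \end{enumerate}
\end{thm}

We turn to the phases in between. Let $\cF$ be a family of coverings that is invariant under relabelling. A set $\cT$ of injections $V(T)\to[N]$ is \emph{$\cF$-free} if no $F\in\cF$ is a subset of $\cT$. By averaging, the largest possible value of $|\cT|/(N)_{v_T}$ is non-increasing in $N$, where $(N)_{v_T}$ is the falling factorial. We denote its limit by $\pi(\cF)$. Let $\cF_p$ be the family of coverings $F$ with $p\gg n^{-1/m_T(F)}$, and call $p$ \emph{non-critical} if $p\ll n^{-1/m_T(F)}$ for all other coverings. Finally, say that $T$ is \emph{level at $p$} if every edge of $T$ lies in a subgraph $I\subseteq T$ with $\Psi(I)=O(\Phi)$. A $2$-balanced graph is level at every $p$, and so is any disjoint union of copies of one such graph.

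\begin{thm}\label{thm:level}
  For all $T$ and $H$ and every non-critical $p$, w.h.p.\ $\xi(n,p)\ge\pi(\cF_p)-o(1)$. If $T$ is level at $p$, then w.h.p.\ $\xi(n,p)=\pi(\cF_p)+o(1)$.
\end{thm}

We do not prove the matching upper bound in the intermediate phases when $T$ is not level, so that part of the first problem remains open; see Section~\ref{sec:conclusion}. The second problem is settled by our last result.

\begin{thm}\label{thm:phases}
  For a $2$-balanced $T$, consider the limit in probability of $\xi(n,n^{-\alpha})$ as a function of an irrational $\alpha\in(0,v_T/e_T)$.
  \begin{enumerate}[label=(\alph*)]
  \item\label{item:triangle}
    For $T=K_3$, there is a planar graph $H$ with $48$ vertices for which this function takes at least three values.
  \item\label{item:many}
    For $T=K_{2,t}$ with $t\ge4$, there is a connected graph $H$ for which it takes at least $t-1$ values.
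  \end{enumerate}
\end{thm}

The idea that removes the balancedness assumption comes from the proof of the $1$-statement of the Kohayakawa--Kreuter conjecture by Mousset, Nenadov, and Samotij~\cite{MNS}. They give the edges of $G(n,p)$ random types and sparsify each type at its own rate, so that the typed copies of an arbitrary graph behave like copies of a balanced one. They need only one typed copy to survive. We use the fact that this sparsification also preserves the \emph{proportion} of copies that lie in a given subgraph.

\section{Preliminaries}

\subsection{Closed subgraphs}

A \emph{weighting} $q$ of a graph assigns a number $q_e=q_e(n)\in(0,1]$ to each edge $e$. For a subgraph $J$, put $\Psi_q(J):=n^{v_J}\prod_{e\in E(J)}q_e$. If no weighting is specified, we use $q\equiv p$. Any two subgraphs satisfy
\begin{equation}\label{eq:modular}
  \Psi_q(I\cup J)\cdot\Psi_q(I\cap J)=\Psi_q(I)\cdot\Psi_q(J).
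\end{equation}
The next notion is a weighted form of the safe extensions of Shelah and Spencer~\cite{ShSp}.

\begin{definition}[Closed subgraphs]
  A subgraph $R$ of a weighted graph $U$ is \emph{closed} in $U$ if $\Psi_q(J)\gg\Psi_q(R)$ whenever $R\subsetneq J\subseteq U$.
\end{definition}

Thus $F\in\cF_p$ if and only if $\varphi(T)$ is closed in $U(F)$ for every $\varphi\in F$. Being closed is transitive. Indeed, suppose that $R$ is closed in $R'$, that $R'$ is closed in $U$, and that $R\subsetneq J\subseteq U$. By~\eqref{eq:modular},
\[
  \frac{\Psi_q(J)}{\Psi_q(R)}=\frac{\Psi_q(J\cap R')}{\Psi_q(R)}\cdot\frac{\Psi_q(J\cup R')}{\Psi_q(R')}.
\]
Each factor either equals one or tends to infinity, and at least one of them tends to infinity.

\subsection{Counting extensions}

The following estimate is standard.

\begin{lemma}\label{lem:ext}
  Let $U$ be a fixed graph with a weighting $q$ and let $R\subseteq U$, where $R$ may have no vertices. Suppose either that $G_e\sim G(n,q_e)$, for $e\in E(U)$, are independent, or that $q\equiv p$ and all $G_e$ are the same graph $G(n,p)$. Let $\cA$ be a family of injections $V(U)\to[n]$ that agree on $V(R)$, and let $X$ count those $\psi\in\cA$ for which $\psi(e)\in G_e$ for all $e\in E(U)\setminus E(R)$. Put
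  \[
    \mu:=\frac{\Psi_q(U)}{\Psi_q(R)}\qquad\text{and}\qquad \kappa:=\min\left\{\frac{\Psi_q(J)}{\Psi_q(R)} : R\subseteq J\subseteq U \text{ with } e_J>e_R\right\}.
  \]
  Then, for some $C=C(U)$ and all $\eps>0$,
  \[
    \Var[X]\le C\mu^2/\kappa \qquad\text{and}\qquad \Pr\big(X\le\Ex[X]-\eps\mu\big)\le\exp(-\eps^2\kappa/C).
  \]
\end{lemma}

\begin{proof}
  Let $\Delta$ be the expected number of ordered pairs $(\psi,\psi')$, possibly equal, that are both counted by $X$ and require a common random edge. Given such a pair, let $J$ be the union of $R$ and the edges of $U$ for which $\psi'$ requires a random edge that $\psi$ also requires. For fixed $\psi$ and $J$, there are $O(n^{v_U-v_J})$ choices of $\psi'$. Hence $\Delta=O\big(\sum_J\mu\,\Psi_q(U)/\Psi_q(J)\big)=O(\mu^2/\kappa)$. Now use $\Var[X]\le\Delta$ and Janson's inequality $\Pr(X\le\Ex[X]-t)\le\exp(-t^2/(2\Delta))$, see~\cite[Theorem~2.14]{JLR}.
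\end{proof}

In particular, by Chebyshev's inequality, for every family $\cT$ of injections $V(T)\to[n]$, w.h.p.
\begin{equation}\label{eq:count}
  \big|\{\varphi\in\cT:\varphi(T)\subseteq G(n,p)\}\big|=|\cT|\,p^{e_T}+o(\Psi(T)).
\end{equation}

\subsection{Loose coverings}

We call a covering \emph{loose} if it has the form $\{\varphi_h:h\in E(H)\}$ for some copy of $H$, where $\varphi_h$ maps an edge of $T$ onto $h$ and its other $v_T-2$ vertices lie in no other member. These coverings also appear in~\cite{SS}, where they link the covering problem to $\pi(T,H)$. We include the short argument.

Given a set $\cT$ of injections $V(T)\to[N]$, call a pair $h\subseteq[N]$ \emph{rich} if, for every set $Z\subseteq[N]\setminus h$ with $|Z|\le e_Hv_T$, some $\varphi\in\cT$ maps an edge of $T$ onto $h$ and avoids $Z$. A pair that is not rich is an edge of $\varphi(T)$ for only $O(N^{v_T-3})$ maps $\varphi\in\cT$. Therefore
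\begin{equation}\label{eq:rich}
  \text{all but $O(N^{v_T-1})$ elements of $\cT$ map every edge of $T$ onto a rich pair.}
\end{equation}

\begin{lemma}\label{lem:loose}
  The family $\cF$ of all loose coverings satisfies $\pi(\cF)\le\pi(T,H)$.
\end{lemma}

\begin{proof}
  If the rich pairs contain a copy of $H$, then we can choose a loose covering from $\cT$ greedily. So if $\cT$ is $\cF$-free, then~\eqref{eq:rich} gives $|\cT|\le\ex(K_N,T,H)+O(N^{v_T-1})$.
\end{proof}

\section{Proof overview}

The lower bounds follow from the deletion argument of~\cite{SS}. If some member of a covering $F$ is not closed in $U(F)$, then few copies of $T$ in $G(n,p)$ can play the role of that member, and we discard them.

The upper bounds are harder. Principles that transfer statements about dense subsets of $E(G(n,p))$, such as those in~\cite{CG,Sch} (see also~\cite{ABLM}), do not apply directly: when $p\ll n^{-1/m_2(T)}$, deleting $o(n^2p)$ edges can destroy every copy of $T$. For $2$-balanced $T$, the copies of $T$ are then almost edge-disjoint, and they can be treated as the elements of a random set. This fails in general. Let $T$ be $K_4$ with a pendant edge and let $n^{-1/2}\ll p\ll n^{-2/5}$. A copy of $T$ consists of one of about $n^4p^6$ cliques and one of about $n^2p$ edges, and each of these lies in many copies. Deviations in the count of $T$ have probability as large as $\exp(-O(n^4p^6))$, whereas there are $\exp(\Theta(n^2p))$ ways to select the pendant edges.

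Following~\cite{MNS}, we sparsify the edges according to the role that they play. In the example, pendant edges would appear with probability $n^2p^6$ rather than $p$. In general, after the sparsification $T$ splits into edge-disjoint closed \emph{pieces}, each of which has $\Theta(\Phi)$ copies. The types are drawn after the extremal subgraph has been chosen, so in expectation this subgraph contains a proportion $\xi(n,p)$ of the typed copies of $T$.

We then split $[n]$ into $N$ classes, for a large constant $N$, and give every placement of a piece on these classes its own types. Consider the normalised number of typed copies of $T$ minus the normalised number of typed coverings. This expression is linear in the selection made for any one placement. We show that its maximum barely decreases when the random graphs of one placement are replaced with complete graphs. Since the pieces are closed, the relevant coefficients can be estimated from $o(\Phi)$ sampled copies of the other pieces, which is few enough for a union bound. Replacing one function at a time and capping the coefficients are ideas of Conlon and Gowers~\cite{CG}. Taking a union bound over a much sparser random set goes back to R\"odl and Ruci\'nski~\cite{RR}. After the last replacement, we are left with a Tur\'an problem on $N$ vertices.

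\section{Weights and types}

\subsection{Level weightings}

Call a weighting $q$ of $T$ \emph{level} if $q_e\le p$ for all $e$, if $\Psi_q(I)\ge\Phi$ for every nonempty $I\subseteq T$, and if every edge of $T$ lies in a subgraph $I$ with $\Psi_q(I)=O(\Phi)$. Thus $T$ is level at $p$ precisely when $q\equiv p$ is level. The next lemma is a version of the balancing lemma of~\cite{MNS}.

\begin{lemma}\label{lem:balance}
  Every $T$ has a level weighting.
\end{lemma}

\begin{proof}
  Start with $q\equiv p$ and consider the edges in turn. At the edge $e$, decrease $q_e$ until $\min\{\Psi_q(I):e\in E(I)\}=\Phi$. No $\Psi_q(I)$ ever increases, and none with $I$ nonempty drops below $\Phi$. Hence each of these equalities persists until the end.
\end{proof}

\begin{lemma}\label{lem:pieces}
  Let $q$ be a level weighting of $T$. Every sequence of values of $n$ has a subsequence along which $T$ is the union of fixed, nonempty, edge-disjoint subgraphs $P_1,\dotsc,P_k$ that are closed in $T$ and satisfy $\Psi_q(P_i)=O(\Phi)$.
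\end{lemma}

\begin{proof}
  Pass to a subsequence along which, for each nonempty $I\subseteq T$, the ratio $\Psi_q(I)/\Phi$ is either bounded or tends to infinity. Call $I$ \emph{tight} in the first case. Every edge lies in a tight subgraph. By~\eqref{eq:modular}, the union of two tight subgraphs with a common edge is tight. So the maximal tight subgraphs partition $E(T)$, and by maximality they are closed.
\end{proof}

We call $P_1,\dotsc,P_k$ the \emph{pieces} of $T$. To prove that a probability tends to zero, it is enough to do so along some subsequence of any given sequence. We may therefore always assume that the pieces exist.

\subsection{Random typed graphs}

Fix an integer $N$ and a finite set $\cS$, whose elements we call \emph{slots}. Each slot $s$ comes with a nonempty weighted graph $Q_s$ with $V(Q_s)\subseteq[N]$. Only the weights depend on $n$. A \emph{type} is a pair $\tau=(s,e)$ with $e\in E(Q_s)$, and $q_\tau$ denotes the weight of $e$ in $Q_s$. The \emph{random typed graph} $\cG$ consists of independent graphs $G_\tau\sim G(n,q_\tau)$, one for each type.

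Let $V_1,\dotsc,V_N\subseteq[n]$ be disjoint sets of size $\lfloor n/N\rfloor$. Put $\bV:=\prod_{a\in[N]}V_a$ and $\bV_s:=\prod_{a\in V(Q_s)}V_a$, and write $x_s$ for the projection of $x\in\bV$ to $\bV_s$. For $y\in\bV_s$, let
\[
  \nu_s(y):=\prod_{ab\in E(Q_s)}\frac{\1[y_ay_b\in G_{(s,ab)}]}{q_{(s,ab)}},
\]
so that $\Ex[\nu_s(y)]=1$. A \emph{selector} is a family $f$ of functions $f_s\colon\bV_s\to\{0,1\}$, one for each slot. For $W\subseteq\cS$, define
\[
  \Lambda_W(f):=\avg_{x\in\bV}\ \prod_{s\in W}\nu_s(x_s)f_s(x_s).
\]
We call $W$ \emph{admissible} if the graphs $Q_s$ with $s\in W$ are pairwise edge-disjoint and each of them is closed in their union.

\begin{lemma}\label{lem:transfer}
  Suppose that, for every slot $s$, we have $\Psi_q(Q_s)=O(\Phi)$ and $\Psi_q(I)=\Omega(\Phi)$ for all nonempty $I\subseteq Q_s$. Fix real numbers $c_W$, indexed by the admissible sets. Then w.h.p.
  \[
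    \max_f\sum_Wc_W\Lambda_W(f)\le\max_{A\subseteq\cS}\sum_{W\subseteq A}c_W+o(1).
  \]
\end{lemma}

\begin{proof}
  For $D\subseteq\cS$, put $\mu_t:=1$ if $t\in D$ and $\mu_t:=\nu_t$ otherwise, and let
  \begin{equation}\label{eq:ZD}
    Z_D:=\max_f\ \sum_Wc_W\avg_{x\in\bV}\ \prod_{t\in W}\mu_t(x_t)f_t(x_t).
  \end{equation}
  The left-hand side in the lemma is $Z_\emptyset$. Considering the set $A=\{t:f_t(x_t)=1\}$ for each $x$, we see that $Z_{\cS}\le\max_A\sum_{W\subseteq A}c_W$. It is thus enough to show that w.h.p.\ $Z_D\le Z_{D\cup\{s\}}+o(1)$ whenever $s\notin D$.

  Fix $D$ and $s$ and put $B:=\sum_W|c_W|$. Write $\langle g,h\rangle$ for the average of $gh$ over $\bV_s$ and $h^+$ for $\max\{h,0\}$. For a selector $f$ and $y\in\bV_s$, let
  \[
    h_f(y):=\sum_{W\ni s}c_W\avg_{x:\,x_s=y}\ \prod_{t\in W\setminus\{s\}}\mu_t(x_t)f_t(x_t).
  \]
  The sum in~\eqref{eq:ZD} has the form $a(f)+\langle\nu_sf_s,h_f\rangle$, where neither $a(f)$ nor $h_f$ depends on $f_s$. Let $f^*$ be a maximiser, chosen as a function of $\cG$. Then $Z_D\le a(f^*)+\langle\nu_s,h_{f^*}^+\rangle$. Replacing $f^*_s$ with $\1[h_{f^*}>0]$ shows that $Z_{D\cup\{s\}}\ge a(f^*)+\langle1,h_{f^*}^+\rangle$. So we need to prove that w.h.p.
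  \begin{equation}\label{eq:goal}
    \langle\nu_s-1,h_{f^*}^+\rangle\le o(1).
  \end{equation}

  Let $\delta=\delta(n)$ tend to zero so slowly that admissible sets remain admissible when all weights outside the slot $s$ are multiplied by $\delta$. For each type $\tau=(t,e)$ with $t\ne s$, define a graph $G'_\tau$ using fresh randomness. If $t\notin D$, keep each edge of $G_\tau$ independently with probability $\delta$. If $t\in D$, take an independent copy of $G(n,\delta q_\tau)$. Then the graphs $G'_\tau\sim G(n,\delta q_\tau)$ are independent of each other and of $\nu_s$. Define $\nu'_t$ like $\nu_t$, with $G'_\tau$ and $\delta q_\tau$ in place of $G_\tau$ and $q_\tau$. For admissible $W\ni s$, put
  \[
    Y_{W,f}(y):=\avg_{x:\,x_s=y}\ \prod_{t\in W\setminus\{s\}}\nu'_t(x_t)f_t(x_t),
  \]
  and let
  \[
    h'_f:=\sum_{W\ni s}c_WY_{W,f}\qquad\text{and}\qquad g_f:=\min\{(h'_f)^+,B\}.
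  \]
  The following two claims imply~\eqref{eq:goal}.

  \begin{claim}
    W.h.p.\ $\langle\nu_s+1,|h_{f^*}^+-g_{f^*}|\rangle=o(1)$.
  \end{claim}

  \begin{proof}[Proof of Claim]
    Write $Y_W$ for $Y_{W,f}$ when $f\equiv1$. We have $\Ex[Y_W(y)]=1$. Since $W$ is admissible, Lemma~\ref{lem:ext} with $R=Q_s$ gives $\Var[Y_W(y)]\le\eta$, for some $\eta=o(1)$ that does not depend on $W$ or $y$.

    Condition on $\cG$. This fixes $f^*$, and $\Ex[h'_{f^*}(y)\mid\cG]=h_{f^*}(y)$. The terms of $Y_W(y)$ are now nonnegative multiples of products of independent indicators, so their covariances are nonnegative. As $Y_{W,f^*}(y)$ is the sum of some of these terms,
    \[
      \Var[Y_{W,f^*}(y)\mid\cG]\le\Var[Y_W(y)\mid\cG].
    \]
    The right-hand side depends only on the slots other than $s$, so it is independent of $\nu_s(y)$. Its expectation is at most $\eta$. By the Cauchy--Schwarz inequality,
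    \[
      \Ex\big[(\nu_s(y)+1)\,|h'_{f^*}(y)-h_{f^*}(y)|\big]\le2B\sqrt\eta.
    \]
    Next, $h'_f\le\sum_{W\ni s}|c_W|Y_W$ for every $f$, and hence $0\le(h'_f)^+-g_f\le\sum_{W\ni s}|c_W|\,|Y_W-1|$. This upper bound is also independent of $\nu_s$, and its expectation at each $y$ is at most $B\sqrt\eta$. Altogether, $\Ex\langle\nu_s+1,|h_{f^*}^+-g_{f^*}|\rangle\le4B\sqrt\eta$, and Markov's inequality applies.
  \end{proof}

  \begin{claim}
    For every fixed $r\in\Nat$, w.h.p.\ $\langle\nu_s-1,g_f\rangle\le4B/r$ for all selectors $f$.
  \end{claim}

  \begin{proof}[Proof of Claim]
    The expected number of pairs $(t,z)$ with $t\ne s$, $z\in\bV_t$, and $\nu'_t(z)>0$ is $O(\delta\Phi)$. So w.h.p.\ there are at most $\sqrt\delta\,\Phi$ of them. Condition on graphs $G'_\tau$ with this property; this does not affect the distribution of $\nu_s$. The function $g_f$ depends only on the values $f_t(z)$ at these pairs. Hence, as $f$ ranges over all selectors and $j$ over $[r]$, there are at most $r2^{\sqrt\delta\Phi}$ distinct sets
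    \[
      S_{f,j}:=\{y\in\bV_s:g_f(y)\ge jB/r\}.
    \]
    Apply Lemma~\ref{lem:ext} with $U=Q_s$ and $R$ the graph without vertices, so that $\kappa=\Omega(\Phi)$. For any one of these sets $S$, we obtain
    \[
      \Pr\big(\langle\nu_s-1,\1_{\bV_s\setminus S}\rangle\le-1/r\big)\le e^{-\Omega(\Phi)}.
    \]
    By the union bound, w.h.p.\ this happens for none of them. By Chebyshev's inequality, w.h.p.\ also $\langle\nu_s-1,1\rangle\le1/r$. Then $\langle\nu_s-1,\1_{S_{f,j}}\rangle\le2/r$ for all $f$ and $j$. Since $g_f-(B/r)\sum_j\1_{S_{f,j}}$ takes values in $[0,B/r]$, it follows that $\langle\nu_s-1,g_f\rangle\le2B/r+(1+1/r)B/r\le4B/r$.
  \end{proof}

  This proves~\eqref{eq:goal}, and with it the lemma.
\end{proof}

\subsection{An upper bound}

Fix a level weighting $q$ of $T$ with pieces $P_1,\dotsc,P_k$. For an injection $\varphi$, give $\varphi(P_i)$ the weights of $P_i$. Call a covering $F$ \emph{compatible} with $q$ if one can choose pairs $(i,\varphi)\in[k]\times F$ so that the corresponding graphs $\varphi(P_i)$ are pairwise edge-disjoint, each of them is closed in their union, and this union contains a copy of $H$.

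\begin{prop}\label{prop:upper}
  Let $\cF$ be a family of coverings that is invariant under relabelling. If every $F\in\cF$ is compatible with $q$, then w.h.p.\ $\xi(n,p)\le\pi(\cF)+o(1)$.
\end{prop}

\begin{proof}
  Fix $\eps>0$ and choose $N$ so that every $\cF$-free set of injections $V(T)\to[N]$ has at most $(\pi(\cF)+\eps)(N)_{v_T}$ elements. The slots are the pairs $s=(i,\psi)$, where $i\in[k]$ and $\psi\colon V(P_i)\to[N]$ is an injection. Let $Q_s:=\psi(P_i)$, with the weights of $P_i$ divided by the total number of types. Dividing by a constant does not affect which subgraphs are closed, and the hypothesis of Lemma~\ref{lem:transfer} holds.

  Since $\sum_\tau q_\tau\le p$, we can add an independent binomial random graph to $\bigcup_\tau G_\tau$ to obtain $G\sim G(n,p)$. Conditioned on $G$, each edge of $G$ lies in $G_\tau$ with probability $q_\tau/p$, and different edges behave independently. Choose $V_1,\dotsc,V_N$ uniformly at random, independently of all these graphs.

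  For an injection $\sigma\colon V(T)\to[N]$, let $W_\sigma:=\{(i,\sigma|_{V(P_i)}):i\in[k]\}$. This set is admissible, since the pieces are closed in $T$. Let $\cF_N$ be the set of all $F\in\cF$ with vertices in $[N]$. By compatibility, for each $F\in\cF_N$ there is an admissible $W_F\subseteq\bigcup_{\sigma\in F}W_\sigma$ such that $\bigcup_{s\in W_F}Q_s$ contains a copy of $H$. For every $A\subseteq\cS$,
  \[
    \frac{|\{\sigma:W_\sigma\subseteq A\}|}{(N)_{v_T}}-|\{F\in\cF_N:W_F\subseteq A\}|\le\pi(\cF)+\eps,
  \]
  because either $\{\sigma:W_\sigma\subseteq A\}$ is $\cF$-free or the left-hand side is at most zero. By Lemma~\ref{lem:transfer}, w.h.p.\ every selector $f$ satisfies
  \begin{equation}\label{eq:lagrangian}
    \avg_\sigma\Lambda_{W_\sigma}(f)-\sum_{F\in\cF_N}\Lambda_{W_F}(f)\le\pi(\cF)+2\eps.
  \end{equation}

  Let $G_0\subseteq G$ be an $H$-free subgraph with $\ex(G,T,H)$ copies of $T$, chosen as a function of $G$. Set $f_s(y):=1$ if and only if $y_ay_b\in G_0$ for all $ab\in E(Q_s)$. The classes $V_a$ are disjoint and $G_0$ is $H$-free, so $\Lambda_{W_F}(f)=0$ for all $F\in\cF_N$. By~\eqref{eq:lagrangian}, the variable $Y:=\avg_\sigma\Lambda_{W_\sigma}(f)$ is w.h.p.\ at most $\pi(\cF)+2\eps$. Moreover, $Y\le\avg_\sigma\Lambda_{W_\sigma}(1)$, which has bounded second moment by Lemma~\ref{lem:ext}. Hence $\Ex[(Y-\pi(\cF)-2\eps)^+]\to0$.

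  For a fixed $\sigma$, random classes, and a uniformly random $x\in\bV$, the map $v\mapsto x_{\sigma(v)}$ is a uniformly random injection $V(T)\to[n]$. Therefore
  \[
    \Ex[Y\mid G]=\frac{\ex(G,T,H)}{(n)_{v_T}\,p^{e_T}}\ge\xi(n,p).
  \]
  Jensen's inequality now gives $\Ex[(\xi(n,p)-\pi(\cF)-2\eps)^+]\to0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:level}}

Throughout this section, $G\sim G(n,p)$.

\begin{proof}[Proof of Theorem~\ref{thm:level}]
  As $p$ is non-critical, each covering $F\notin\cF_p$ has a member $\varphi$ and a graph $J$ with $\varphi(T)\subsetneq J\subseteq U(F)$ and $\Psi(J)\ll\Psi(T)$. Up to relabelling, there are finitely many such pairs $(\varphi,J)$. Call a copy of $T$ in $G$ \emph{bad} if it equals $\psi\circ\varphi$ for such a pair and an embedding $\psi$ of $J$ into $G$. By Markov's inequality, w.h.p.\ there are $o(\Psi(T))$ bad copies.

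  Take an $\cF_p$-free set $\cT$ of at least $\pi(\cF_p)(n)_{v_T}$ injections $V(T)\to[n]$. By~\eqref{eq:count}, w.h.p.\ at least $(\pi(\cF_p)-o(1))\Psi(T)$ of them are copies of $T$ in $G$ that are not bad. If the union of these copies contained $H$, then at most $e_H$ of them would form a covering. This covering could not belong to $\cF_p$, so one of its members would be bad. Hence the union is $H$-free, which proves the lower bound.

  Now suppose that $q\equiv p$ is level. By Proposition~\ref{prop:upper}, it suffices to show that every $F\in\cF_p$ is compatible with $q$. By transitivity, each graph $\varphi(P_i)$ with $\varphi\in F$ is closed in $U(F)$. Suppose that two such graphs $Q$ and $Q'$ share an edge. Then $\Psi(Q\cap Q')\ge\Phi$, and~\eqref{eq:modular} gives $\Psi(Q\cup Q')=O(\Phi)$. Since both graphs are closed, $Q=Q\cup Q'=Q'$. We may therefore choose one pair $(i,\varphi)$ for each distinct graph $\varphi(P_i)$.
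\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{item:last}]
  For the lower bound, intersect $G$ with an extremal $H$-free subgraph of $K_n$ and use~\eqref{eq:count}.

  For the upper bound, let $q$ be a level weighting, which exists by Lemma~\ref{lem:balance}. By Lemma~\ref{lem:loose} and Proposition~\ref{prop:upper}, it is enough to show that every loose covering $\{\varphi_h:h\in E(H)\}$ is compatible with $q$. The definition of $m_2(T,H)$ and our assumption on $p$ give
  \[
    \omega:=\Phi/n^{2-1/m_2(H)}\to\infty.
  \]
  Let $Q_h$ be the graph $\varphi_h(P_i)$ that contains the edge $h$. These graphs are edge-disjoint and their union contains $H$. Fix $h_0\in E(H)$ and a graph $J$ with $Q_{h_0}\subsetneq J\subseteq\bigcup_hQ_h$. We must show that $\Psi_q(J)\gg\Psi_q(Q_{h_0})$. This is clear if $J$ has no edges outside $Q_{h_0}$, so assume that the set
  \[
    E_1:=\{h\ne h_0: J\cap Q_h\text{ is nonempty}\}
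  \]
  is not empty. Let $E_2$ be the set of edges of $E_1$ with both ends in $V(J)$, and let $j$ be the number of vertices of $J$ in $V(H)\setminus h_0$. Then
  \[
    \frac{\Psi_q(J)}{\Psi_q(Q_{h_0})}=n^j\prod_{h\ne h_0}\frac{\Psi_q(J\cap Q_h)}{n^{|V(J)\cap h|}}.
  \]
  The factor corresponding to $h\notin E_1$ is at least $1$. For $h\in E_1\setminus E_2$, it is at least $\Phi/n\ge\omega$, because $m_2(H)\ge1$. For $h\in E_2$, it is at least $\Phi/n^2=\omega n^{-1/m_2(H)}$. The edges in $E_2\cup\{h_0\}$ lie within $j+2$ vertices of $H$, so $|E_2|\le m_2(H)\cdot j$. The ratio is thus at least $\omega^{|E_1|}$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{item:first}]
  If $p\ll n^{-1/m^*(T,H)}$, then $p$ is non-critical and $\cF_p=\emptyset$. The assertion follows from Theorem~\ref{thm:level} and~\eqref{eq:count}.

  If $p\gg n^{-1/m^*(T,H)}$, fix some $F\in\cF_p$ and put $U:=U(F)$ and $\mu:=\Psi(U)/\Psi(T)$. For $\varphi\in F$ and an injection $x\colon V(T)\to[n]$, let $D_\varphi(x)$ count the injections $\psi\colon V(U)\to[n]$ with $\psi\circ\varphi=x$ that map all edges of $U$ outside $\varphi(T)$ into $G$. Since $\varphi(T)$ is closed in $U$, Lemma~\ref{lem:ext} gives $\Ex|D_\varphi(x)-\mu|=o(\mu)$. Also, $D_\varphi(x)$ is independent of the event $x(T)\subseteq G$. So w.h.p., for each $\varphi\in F$,
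  \[
    \sum_{x:\,x(T)\subseteq G}|D_\varphi(x)-\mu|=o(\Psi(U)).
  \]
  In particular, by~\eqref{eq:count}, $G$ has $(1+o(1))\Psi(U)$ copies of $U$.

  Let $G_0\subseteq G$ be $H$-free and let $\cB$ be the set of copies of $T$ in $G$ that are not contained in $G_0$. Every embedding $\psi$ of $U$ into $G$ satisfies $\psi\circ\varphi\in\cB$ for some $\varphi\in F$. Hence
  \[
    (1+o(1))\Psi(U)\le\sum_{\varphi\in F}\sum_{x\in\cB}D_\varphi(x)\le e_H|\cB|\mu+o(\Psi(U)),
  \]
  that is, $|\cB|\ge(1/e_H-o(1))\Psi(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{item:sparse}]
  Here $m_2(T,H)=m_2(H)$, so by the first two parts it suffices to show that $m_T(F)\ge m_2(H)$ for every covering $F$. If this fails, choose $m$ with $\max\{m_T(F),m_2(T)\}<m<m_2(H)$ and consider the constant weighting $n^{-1/m}$. Every single edge is closed in $T$, and every $\varphi(T)$ with $\varphi\in F$ is closed in $U(F)$. By transitivity, every edge is closed in $U(F)$. As $U(F)$ contains $H$, this forces $m_2(H)<m$, a contradiction.
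\end{proof}

\section{Proof of Theorem~\ref{thm:phases}}

Let $T$ be $2$-balanced and let $p=n^{-\alpha}$ with $\alpha$ irrational. Then $p$ is non-critical, and by Theorem~\ref{thm:level} the limit in question is $\pi(\cF_p)$. We use the parameter $\rho:=v_T-\alpha e_T$, so that $\Psi(T)=n^\rho$. The \emph{overlap} of $k$ distinct graphs isomorphic to $T$ is $kv_T$ minus the number of vertices in their union.

\begin{lemma}\label{lem:criterion}
  Suppose that $\alpha>1/m_2(T)$. A covering $F$ belongs to $\cF_p$ if and only if the distinct graphs $\varphi(T)$ with $\varphi\in F$ pairwise share at most one vertex and any $k\ge2$ of them have overlap less than $(k-1)\rho$.
\end{lemma}

\begin{proof}
  Since $T$ is $2$-balanced and $\alpha>1/m_2(T)$, every $I\subseteq T$ with at least two vertices satisfies $\Psi(I)\ge\Psi(T)$. By~\eqref{eq:modular}, adding to a graph $J$ a copy of $T$ that shares at least two vertices with $J$ does not increase $\Psi(J)$. So the first condition is necessary. When it holds, the union of $k$ of the graphs with overlap $r$ has $\Psi$-value $n^{k\rho-r}$, so the second condition is necessary too.

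  Conversely, assume both conditions and let $\varphi(T)\subsetneq J\subseteq U(F)$. We may assume that $J$ has an edge outside $\varphi(T)$. Add to $J$ every $\varphi'(T)$ with $\varphi'\in F$ that shares an edge with it, and then delete all isolated vertices. This does not increase $\Psi(J)$, and it results in a union of $k\ge2$ of the graphs. Hence $\Psi(J)\gg n^\rho$.
\end{proof}

Below we identify a member $\varphi$ of a covering with the graph $\varphi(T)$. We record two consequences of the lemma, for $\alpha>1/m_2(T)$.
\begin{enumerate}[label=(O\arabic*)]
\item\label{obs:cycle}
  If $\rho<3/2$, then no $F\in\cF_p$ has three members whose pairwise intersections are three distinct vertices, as they would have overlap $3>2\rho$.
\item\label{obs:one}
  If $0<\rho<1$, then the members of any $F\in\cF_p$ are vertex-disjoint. So if $H$ is connected and $H\not\subseteq T$, then $\cF_p=\emptyset$ and $\pi(\cF_p)=1$.
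\end{enumerate}

\subsection{Triangles}

Let $T=K_3$, so that $\alpha>1/2$ is equivalent to $\rho<3/2$. Start with a five-cycle $za_1b_1a_2b_2$ and, for $i\in\{1,2\}$, add an \emph{apex} adjacent to $a_i$ and $b_i$. Take two disjoint copies of this graph, join their vertices $z$ and $z'$, and add a fifth apex adjacent to $z$ and $z'$. The resulting graph is outerplanar. A \emph{gadget} is obtained from it by adding a \emph{root} adjacent to the five apices. Let $H$ consist of three disjoint gadgets and a triangle on their roots. Then $H$ is a connected planar graph with $48$ vertices, it has no four-cycle, and its triangles are vertex-disjoint.

\emph{No independent set meets every triangle of $H$.} Such a set would contain a root, and so no apex of the corresponding gadget. It would then contain $z$ or $z'$, say $z$. Hence it would miss $a_1$ and $b_2$ and contain the adjacent vertices $b_1$ and $a_2$.

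\emph{Every $J\subseteq H$ with $v_J\ge3$, other than a triangle, satisfies}
\begin{equation}\label{eq:sparse}
  e_J<2v_J-3.
\end{equation}
This is clear for $v_J=3$. For $v_J\ge4$, deleting one edge from each of the at most $v_J/3$ triangles leaves a planar graph without cycles shorter than five. By Euler's formula, $e_J\le v_J/3+5(v_J-2)/3=2v_J-10/3$.

The first property shows that $\chi(H)\ge4$. By the second, $H$ is $3$-degenerate and $m_2(H)=2$. Thus $\chi(H)=4$ and $m_2(K_3,H)=2$. For every $4$-chromatic $H$, the largest number of unlabelled triangles in an $H$-free graph on $n$ vertices is $(1+o(1))(n/3)^3$, see~\cite{AS}. So by Theorem~\ref{thm:main}\ref{item:last}, the limit is $2/9$ for $\rho>3/2$. By~\ref{obs:one}, it is $1$ for $\rho<1$. We show that it lies in $[4/9,1)$ when $\rho$ is slightly smaller than $3/2$.

Cover $H$ by its triangles and, for each remaining edge, one triangle with a new third vertex. Consider $a$ members of the first kind and $b$ of the second, where $a+b\ge2$, and let $J$ be the subgraph of $H$ formed by the edges that they cover. Then $e_J=3a+b$ and the overlap is $3a+2b-v_J$. By~\eqref{eq:sparse}, this is less than $\frac32(a+b-1)$. So Lemma~\ref{lem:criterion} puts this covering in $\cF_p$ when $\rho$ is close enough to $3/2$, and the limit is then less than $1$ by Theorem~\ref{thm:main}\ref{item:first}.

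Now fix $S\subseteq[N]$ with $|S|=\lfloor N/3\rfloor$ and let $\cT$ comprise all labelled triangles with exactly one vertex in $S$. Then $|\cT|=(4/9+o(1))N^3$. Suppose that $\rho<3/2$ and that $\cT$ contains some $F\in\cF_p$, and fix a copy of $H$ in $U(F)$. No edge of this copy has both ends in $S$. Each of its triangles is a member of $F$, since otherwise its edges would lie in three different members, contradicting~\ref{obs:cycle}. So $S$ induces an independent set that meets every triangle of $H$, which is impossible. Hence $\pi(\cF_p)\ge4/9$, and part~\ref{item:triangle} follows.

\subsection{Many phases}

Let $T=K_{2,t}$. For $j\ge3$, we call the two vertices of degree $j$ in $K_{2,j}$ its \emph{hubs} and the other vertices its \emph{leaves}. For $j\ge2$, the graph $K_{2,j}$ is $2$-balanced and $m_2(K_{2,j})=(2j-1)/j$. Put
\[
  \rho_j:=2-\frac1{m_2(K_{2,j})}=1+\frac{j-1}{2j-1},
\]
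so that $1<\rho_2<\dotsb<\rho_t<3/2$. The condition $\alpha>1/m_2(T)$ is equivalent to $\rho<\rho_t$.

To form $H$, take disjoint graphs $B_j\cong K_{2,j}$ for $3\le j\le t$ and, for each $j\ge4$, identify a hub of $B_{j-1}$ with a leaf of $B_j$. For $\ell\ge1$, let $\lambda_\ell$ be the maximum of
\[
  \Pr\big(\max\{X_1,X_2\}<\min\{X_3,\dotsc,X_{t+2}\}\big)
\]
over independent, identically distributed variables $X_1,\dotsc,X_{t+2}$ with values in $[\ell]$. Take an optimal distribution on $[\ell]$ and split a value of positive probability into two consecutive, equally likely values. Every successful outcome remains successful, and some outcomes in which all variables were equal become successful. Hence $0=\lambda_1<\lambda_2<\dotsb<1$. Together with~\ref{obs:one}, the following claim therefore implies part~\ref{item:many}.

\begin{claim}
  Let $3\le u\le t$ and $\ell:=t-u+1$. If $\rho_{u-1}<\rho<\rho_u$, then $\pi(\cF_p)=\lambda_\ell$.
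\end{claim}

\begin{proof}[Proof of Claim]
  We start with the lower bound. Let $F\in\cF_p$, fix a copy of $H$ in $U(F)$, and let $j\ge u$. We show that $B_j$ lies in a single member of $F$. Recall that two members share at most one vertex.

  \smallskip
  \noindent\textbf{Case 1.} Some member $T_1$ contains both hubs $x_1$ and $x_2$ of $B_j$.

  Suppose that an edge of $B_j$, say $x_1y$, lies in a member $T_2\ne T_1$. Then $y\notin V(T_1)$ and $x_2\notin V(T_2)$. So the edge $x_2y$ lies in a third member, contradicting~\ref{obs:cycle}.

  \smallskip
  \noindent\textbf{Case 2.} No member contains both hubs of $B_j$.

  Consider the $k$ members that contain an edge of $B_j$, where $2\le k\le2j$. Each of them contains one hub of $B_j$, and each leaf of $B_j$ lies in at least two of them. Their overlap is thus at least $k-2+j$. Lemma~\ref{lem:criterion} gives $(k-1)(\rho-1)>j-1$, and so $\rho>\rho_j\ge\rho_u$. This case is therefore impossible.

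  \smallskip
  Since $j\ge3$, the hubs and leaves of $B_j$ are, respectively, hubs and leaves of the member that contains it. Assign ranks from $[\ell]$ to the elements of $[N]$ in the optimal proportions, and let $\cT$ comprise the injections under which both hubs have smaller rank than all leaves. Then $|\cT|=(\lambda_\ell+o(1))N^{t+2}$. If $\cT$ contained some $F\in\cF_p$, then following $B_t,B_{t-1},\dotsc,B_u$ we would meet $\ell+1$ strictly increasing ranks. Hence $\pi(\cF_p)\ge\lambda_\ell$.

  For the upper bound, let $\cT$ be an $\cF_p$-free set of injections into $[N]$, fix $\gamma>0$, and let $N$ be large. Put $R_1:=[N]$, and let $R_{j+1}$ be the set of vertices that are a leaf of at least $\gamma N^{t+1}$ elements of $\cT$ having a hub in $R_j$. By induction, $R_1\supseteq R_2\supseteq\dotsb$.

  Suppose first that $|R_{\ell+1}|\le\gamma N$. Give each vertex $x$ the rank $\max\{j\le\ell:x\in R_j\}$. If an element of $\cT$ has a hub of rank $j$ and a leaf of rank at most $j$, then this leaf lies in $R_{\ell+1}$ or outside $R_{j+1}$. There are at most $(t+\ell)\gamma N^{t+2}$ such elements and at most $\lambda_\ell N^{t+2}$ others. As $\gamma$ is arbitrary, it only remains to rule out that $|R_{\ell+1}|>\gamma N$.

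  In that case, $\Omega(N^{t+2})$ elements of $\cT$ have a leaf in $R_{\ell+1}$. By~\eqref{eq:rich}, there are $\Omega(N^2)$ rich pairs that meet $R_{\ell+1}$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, the rich pairs contain a complete bipartite graph of any prescribed size with one side in $R_{\ell+1}$.

  Let $H_0:=B_3\cup\dotsb\cup B_{u-1}$ and let $z$ be the vertex that it shares with $B_u$. (If $u=3$, let $H_0$ consist of a single leaf $z$ of $B_3$.) Since $H_0$ is bipartite, we can embed it into the rich pairs with $z\in R_{\ell+1}$. Greedily cover each edge of $H_0$ by its own element of $\cT$, whose other $t$ vertices are new. Next, choose an element of $\cT$ that has $z$ as a leaf, has a hub $z'\in R_\ell$, and uses no earlier vertex other than $z$. This is possible because only $O(N^t)$ of the at least $\gamma N^{t+1}$ candidates are excluded. Repeat this step from $z'$, and so on, $\ell$ times in total. These $\ell$ elements contain $B_u,\dotsc,B_t$, so we have found a covering $F\subseteq\cT$. Its members pairwise share at most one vertex.

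  Consider $b\ge2$ of the members that cover edges of $H_0$. The $2$-density of a graph with a cycle is attained within a block, so $m_2(H_0)=m_2(K_{2,u-1})$. The $b$ edges thus span at least $2+(b-1)/m_2(K_{2,u-1})$ vertices, and the overlap of the $b$ members is at most $(b-1)\rho_{u-1}<(b-1)\rho$. Each of the other $\ell$ members, added in the order in which they were chosen, increases the overlap of any subfamily by at most $1<\rho$. By Lemma~\ref{lem:criterion}, $F\in\cF_p$, a contradiction.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

We expect that the lower bound in Theorem~\ref{thm:level} is always the right answer.

\begin{conjecture}\label{conj:all}
  For all $T$ and $H$ and every non-critical $p$, w.h.p.\ $\xi(n,p)=\pi(\cF_p)+o(1)$.
\end{conjecture}

For non-critical $p$, our results leave $\xi(n,p)$ undetermined only when $m_2(T)\ge m_2(H)$, the graph $T$ is not level at $p$, and $p$ lies between $n^{-1/m^*(T,H)}$ and $n^{-1/m_2(T,H)}$. The obstacle is that a covering in $\cF_p$ need not be compatible with a level weighting. For example, let three subgraphs of $T$ with $n^{1.2}$, $n^{1.9}$, and $n^{1.9}$ expected copies cover the three edges of a triangle and be otherwise disjoint. Their union has $n^2$ expected copies, more than each of them. Once all three are sparsified to the level $n^{1.2}$, the union has only $n^{0.6}$. Without the sparsification, the sample in the proof of Lemma~\ref{lem:transfer} may be too large for a union bound against the rarest piece.

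Finally, Theorem~\ref{thm:phases} gives two phase transitions for $T=K_3$, but to obtain more we let $T$ grow. It would be interesting to know whether the number of phase transitions is bounded when $T=K_3$ and only $H$ varies.

\end{document}
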